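\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Arithmetic Chern--Simons invariants in families of number fields}
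\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how M.~Kim's arithmetic Chern--Simons invariants vary when an unramified $G$-extension of number fields moves in a family parametrized by affine space. Here $G$ is any finite group. The variation is governed by the classical Chern--Simons invariants of finitely many $3$-manifolds, the links of the singularities of the family. If these vanish, Kim's invariant is determined by congruences on the parameters. Otherwise it is equidistributed, in boxes which are long in one direction, in cosets of the subgroup they generate. For a family of two parameters with one singular point, Kim's invariant is a constant plus the invariant of the link times a power residue symbol.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the distribution of the invariants of number fields defined by Kim in \cite{Kim}, and their relation to the invariants of $3$-manifolds \cite{DW} on which they were modeled.

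Fix an integer $n>1$ and a finite group $G$. Let $k\subset\C$ be a totally complex number field of degree $d$ containing $\zeta=e^{2\pi i/n}$, and let $O$ be its ring of integers. We identify the group of $n^{th}$ roots of unity with $\Z/n$ by the map $\ind:\zeta^j\mapsto j$. Suppose $F$ is a finite extension of $k$ and $f:\pi_1(\Spec O_F)\to G$ is a homomorphism. A class $c\in H^3(G,\Z/n)$ pulls back to $H^3(\Spec O_F,\mu_n)=\Z/n$, and the result is Kim's invariant $S(f,c)$. The map $c\mapsto S(f,c)$ is an element
$$\tau(f)\in \Hom(H^3(G,\Z/n),\Z/n)=H_3(G,\Z/n),$$
called the Artin--Verdier fundamental class in \cite{SW}. In the same way, a closed oriented $3$-manifold $M$ with a $G$-cover has a class $[M]\in H_3(G,\Z/n)$. Its classical Chern--Simons invariant is $\langle c,[M]\rangle$.

Chung, Kim, Kim, Park and Yoo \cite{CKKPY} gave infinite families of non-trivial invariants for several small groups. Bleher, Chinburg, Greenberg, Kakde, Pappas and Taylor \cite{B} expressed $S(f,c)$ as an Artin symbol when $G=\Z/n$, and deduced that trivial and non-trivial values both occur for every $n$. Ahlqvist and Carlson \cite{AC} computed the cohomology ring of $\Spec O_F$, and Lee and Park \cite{LP} extended the non-vanishing result of \cite{B} to semidirect products. For $G=\Z/2$ and certain real quadratic fields there are explicit formulas \cite{Hi} and density results \cite{DKM}. Sawin and Wood \cite{SW} conjecture that all Galois invariant values of $\tau(f)$ are equally frequent as $F/k$ runs over the Galois extensions with a given group of order prime to $\#G$, under some hypotheses on $k$. They prove an analogue over $\mathbb{F}_q(t)$ for large $q$.

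We will study $\tau(f)$, for arbitrary $G$, in algebraic families of number fields.

\begin{definition}\label{def:family}
A \emph{parameter space} is an open subscheme $\cV$ of $\A^N_O$, $N\ge2$, whose reduced complement $\cZ$ has codimension at least two. A \emph{family} over $\cV$ consists of a finite flat morphism $\cY\to\cV$, such that the generic fiber of $\cY$ is smooth over $k$, together with an \'etale $G$-torsor $\cW\to\cY$. We write $V,Z,Y,W$ for the generic fibers.
\end{definition}

Thus $\cV(O)$ is the set of $x\in O^N$ which do not reduce into $\cZ$ at any prime. When discussing a family we always leave out the $x$ lying on the branch divisor of $Y\to V$. The fiber of $Y$ over $x$ is then the spectrum of a product $F_x$ of number fields, and $\cW$ gives an everywhere unramified $G$-extension of $F_x$. Let $\tau(x)$ be its fundamental class, summed over the factors of $F_x$.

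Let $Z_1,\dots,Z_r$ be the irreducible components of $Z_\C$ of codimension two. Let $\Sigma_i\subset V(\C)$ be the boundary of a small ball in a complex plane meeting $Z_i$ transversally at a general point. We take $\Sigma_i$ transverse to $Y(\C)\to V(\C)$. Its preimage $M_i$ is then a closed oriented $3$-manifold with a $G$-cover, which we call the \emph{link} of the family along $Z_i$. Define
$$\Gamma=\langle [M_1],\dots,[M_r]\rangle\subset H_3(G,\Z/n).$$
This group plays the role of the geometric monodromy group in the Chebotarev density theorem for varieties over finite fields.

Let $\Omega$ be the finite set of primes $v$ of $O$ such that either $v\mid n$ or $\cZ$ contains a divisor of the fiber of $\A^N_O$ over $v$. Put $\fm_0=n^2\prod_{v\in\Omega}\fp_v$. Write points of $\A^N$ as $x=(y,t)$ with $y\in\A^{N-1}$, and let $\pi(x)=y$. We say that the coordinates are \emph{in general position} if $\pi$ is finite on $Z$ and, outside a closed subset of $\A^{N-1}_k$ of codimension at least two, each geometric point has at most one preimage in $Z$. This can always be arranged by a substitution in $\mathrm{GL}_N(\Z)$: for a general direction, the pairs of distinct points of $Z$ joined by a line in that direction form a variety of dimension at most $2(N-2)-(N-1)=N-3$. Let $|\cdot|$ be the sup norm on $O$ for a fixed $\Z$-basis, and put
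$$B(H,L)=\{(y,t)\in O^N: |y_1|,\dots,|y_{N-1}|\le H,\ |t|\le L\}.$$

\begin{theorem}\label{thm:main}
Let $\cW\to\cY\to\cV$ be a family.
\begin{enumerate}
\item[i.] For $x\in\cV(O)$, the coset $\tau(x)+\Gamma$ depends only on $x$ modulo $\fm_0$.
\item[ii.] Suppose the coordinates are in general position. There is a constant $C$, depending only on $\cV$, with the following property. Fix $x_0\in\cV(O)$ and a non-zero ideal $\fm\subset\fm_0$. Let $\mathcal{X}$ be the set of $x\in\cV(O)\cap B(H,L)$ with $x\equiv x_0$ mod $\fm$. As $H\to\infty$ with $L\ge H^C$, one has $\#\mathcal{X}\gg\#B(H,L)$ and
$$\frac{\#\{x\in\mathcal{X}:\tau(x)=\tau\}}{\#\mathcal{X}}=\frac{1}{\#\Gamma}+O(H^{-1/4})\quad\text{for every }\tau\in\tau(x_0)+\Gamma.$$
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:congruence}
Suppose $\cV(O)$ is non-empty. Kim's invariant $\langle c,\tau(x)\rangle$ is determined by the class of $x$ modulo some non-zero ideal if and only if all of the classical invariants $\langle c,[M_i]\rangle$ vanish.
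\end{corollary}

We deduce Theorem \ref{thm:main} from a result about all cohomology classes of degree three. For a scheme $T$, let $H^i(T)$ be the \'etale hypercohomology of the complex $\Gm\xrightarrow{n}\Gm$ placed in degrees $0$ and $1$. This is the flat cohomology of $\mu_n$. A class $\alpha\in H^3(\cV)$ has a value $\alpha(x)\in H^3(\Spec O)=\Z/n$ at each $x\in\cV(O)$. Its restriction to $V(\C)$ also has a value $\alpha(\Sigma_i)\in\Z/n$ on each $\Sigma_i$. For the next theorem $k$ need not contain $\zeta$.

\begin{theorem}\label{thm:general}
Let $\cV$ be a parameter space and let $\alpha\in H^3(\cV)$.
\begin{enumerate}
\item[i.] If $\alpha(\Sigma_i)=0$ for all $i$, then $\alpha(x)$ depends only on $x$ modulo $\fm_0$.
\item[ii.] Suppose some $\alpha(\Sigma_i)$ is non-zero and the coordinates are in general position. There is a constant $C$, depending only on $\cV$, such that for each fixed residue class $x_0$ mod $\fm$ and all $L\ge H^C$,
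$$\sum_{\substack{x\in\cV(O)\cap B(H,L)\\ x\equiv x_0\bmod\fm}}\zeta^{\alpha(x)}\ \ll\ H^{-1/4}\,\#B(H,L).$$
\end{enumerate}
\end{theorem}

Part (i) is a reciprocity law, since it reduces identities between arithmetic invariants to computations in topology. We now give two formulas obtained in this way. For $a$ prime to $nb$, let $\left(\frac ba\right)_n$ be the power residue symbol. The sign $\epsilon=\pm1$ below depends only on conventions and is fixed in \S\ref{s:symbols}.

\begin{theorem}\label{thm:cone}
Let $Y\to\A^2_k-\{0\}$ be a finite flat morphism with $Y$ smooth, and let $W\to Y$ be a $G$-torsor. Let $M$ be the link at the origin. Suppose $Y$ is \'etale over a point $(a_0,b_0)\in(k^*)^2$ at which $W\to Y$ specializes to an everywhere unramified extension. Then there is an integer $q>0$ with the following property. For all coprime $a,b\in O$ with $a\equiv b\equiv1$ mod $q$, the specialization at $(a_0a,b_0b)$ is everywhere unramified, and
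\begin{equation}\label{eq:cone}
\tau(a_0a,b_0b)=\tau(a_0,b_0)+\epsilon\,\ind\left(\frac ba\right)_n\cdot[M].
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:seifert}
Let $M$ be an oriented Seifert manifold with orientable base and negative Euler number, equipped with a connected $G$-cover. Then over some number field $k$ there is a connected torsor as in Theorem \ref{thm:cone} with link $M$ and $\tau(a_0,b_0)=0$. The Kim invariants of its specializations are thus
$$S(f,c)=\epsilon\,\ind\left(\frac ba\right)_n\cdot\langle c,[M]\rangle\quad\text{for all }c\in H^3(G,\Z/n).$$
If $M$ is the Poincar\'e sphere, $G=\pi_1(M)=\mathrm{SL}_2(\mathbb{F}_5)$ and $n=120$, one can take $k=\Q(\zeta)$ and $F=k(\sqrt{1728(a_0a)^5-(b_0b)^3})$. In this case $[M]$ generates $H_3(G,\Z/120)\cong\Z/120$.
\end{corollary}

The second formula is for the splitting field of a general polynomial. Fix $m\ge3$. Let $\cV_m\subset\A^m_O$ parametrize the polynomials $g(\xi)=\xi^m+x_1\xi^{m-1}+\dots+x_m$ having at least $m-1$ distinct roots. The splitting algebras of these polynomials form a family with $G=A_m$ and $F_g=k[\sqrt{\mathrm{disc}\,g}]$; see \S\ref{s:alternating}. Let $M_1$ be its link along the locus of polynomials with a triple root.

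\begin{theorem}\label{thm:alternating}
The coordinates $x_1,\dots,x_m$ are in general position.
\begin{enumerate}
\item[i.] The group $\Gamma$ has order $3$ if $n=3$, and order $6$ if $n=24$ and $m\ge4$. There is a class in $H^3(A_m,\Z/3)$ whose Kim invariant takes each of its three values with density $1/3$ in $\cV_m(O)\cap B(H,L)$, as $H\to\infty$ with $L\ge H^C$.
\item[ii.] Suppose $n=3$, and that $g\in\cV_m(O)$ is separable modulo the primes over $3$. Write $k[\theta]=k[\xi]/(g)$. Then
$$\tau(g)-\epsilon\,\ind\left(\frac{g''(\theta)/2}{g'(\theta)}\right)_3\cdot[M_1]$$
depends only on $g$ modulo $27$. Here the symbol is the product of the cubic residue symbols in the factors of $k[\theta]$.
\end{enumerate}
\end{theorem}

\begin{remark}
If $W$ is connected, then $F_x$ is a field and the homomorphism to $G$ is surjective for all $x$ outside a thin set. Thin sets have density zero in the boxes $B(H,L)$, by the large sieve applied to cubes of side $H$; see \cite[Ch.~13]{Se}.
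\end{remark}

\begin{remark}
The condition $L\ge H^C$ is a real restriction. Our method would require estimates for very short character sums in order to treat cubes in general. We also do not order fields by discriminant, so Theorem \ref{thm:main} does not settle the conjecture of \cite{SW}. Theorems \ref{thm:main}(i), \ref{thm:cone} and \ref{thm:alternating}(ii) are exact and involve no ordering.
\end{remark}

Several ideas in the proofs have earlier sources. Kubota \cite{Ku} discovered that the power residue symbol gives a character of an arithmetic group which is not defined by congruences, and Deligne \cite{De} derived the related central extensions from \'etale cohomology. The device of restricting a symbol to lines, on which it becomes a Dirichlet character, is used for spins of ideals in \cite{FIMR}. Lemmas \ref{lem:local} and \ref{lem:tame} are in the spirit of results on the evaluation of Brauer classes in \cite{BN} and \cite{Ha}. The counting arguments use the sieves of Heath-Brown \cite{HB} and Ekedahl \cite{Ek}.

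\section{Local terms, residues and the proof of Theorem \ref{thm:general}(i)}\label{s:local}

For a prime $v$ of $O$, let $O_v$ and $k_v$ be the completions, and let $\mathrm{N}v$ be the order of the residue field $k(v)$. We write $H^i(A)$ for $H^i(\Spec A)$. We will use the following facts.

\begin{enumerate}
\item[(a)] There is an isomorphism $\inv:H^3(O)\to\Z/n$. The group $H^3_v(O)=H^3_v(O_v)$ with support at $v$ is $H^2(k_v)=\mathrm{Br}(k_v)[n]$, and on this group $\inv$ induces the local invariant $\inv_v$. If $O'$ is obtained from $O$ by inverting finitely many primes, including those dividing $n$, then $H^3(O')=0$. See \cite{Ma} and \cite[Ch.~II]{ADT}.
\item[(b)] If $A$ is a henselian local ring with finite residue field, then $H^i(A,\Gm)=0$ for $i>0$. Hence $H^2(A)=H^3(A)=0$.
\item[(c)] If $n$ is invertible on $T$, then $H^i(T)$ is the \'etale cohomology of $\mu_n$. One has $H^i(\A^1_T)=H^i(T)$ and $H^i(\mathbb{G}_{m,T})=H^i(T)\oplus \bigl(H^{i-1}(T,\Z/n)\cup(t)\bigr)$, where $(t)$ is the Kummer class of the coordinate.
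\item[(d)] Suppose $T$ is regular and excellent, $n$ is invertible on $T$, and $D\subset T$ is closed of codimension at least $j$. Then $H^i_D(T)=0$ for $i<2j$. If $D$ is regular of pure codimension $j$, then $H^i_D(T)=H^{i-2j}(D,\Z/n(1-j))$. This is Gabber's purity theorem \cite{Fu}.
\item[(e)] If $U=U_1\cup U_2$ is an open cover, the Mayer--Vietoris boundary $\partial$ is, up to a universal sign, the composition
$$H^2(U_1\cap U_2)\to H^3_{U-U_1}(U_2)=H^3_{U-U_1}(U)\to H^3(U).$$
\end{enumerate}

Suppose $U$ is open in an affine space over $O_v$, and let $H^3_v(U)$ denote cohomology with support in the closed fiber. By (a), a class $\beta\in H^3_v(U)$ has a value $\beta(x)\in\Z/n$ at each $x\in U(O_v)$. It is essential for us that the modulus in the next lemma is independent of $U$ and $\beta$.

\begin{lemma}\label{lem:local}
If $x,x'\in U(O_v)$ are congruent modulo $n^2\fp_v$, then $\beta(x)=\beta(x')$.
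\end{lemma}

\begin{proof}
By (b), the reduction $\bar x$ of $x$ has an affine \'etale neighborhood $U'\to U$, with a $k(v)$-point over $\bar x$, such that $\beta$ maps to zero in $H^3(U')$. The restriction of $\beta$ to $U'$ is then the boundary of a class $\gamma\in H^2(U'_{k_v})$.

Put $h=(x'-x)/n^2$, and let $E$ be the pullback of $U'_{k_v}$ along the map $s\mapsto x+sh$ on $\A^1_{k_v}$. This is a smooth affine curve. Since $h\equiv0$ mod $\fp_v$, Hensel's lemma lifts $x+sh$ to a point of $U'$ over the ring $O_v\langle s\rangle$ of restricted power series. We obtain a morphism $\Spec A\to E$, where $A=k_v\langle s\rangle$. Let $\sigma$ be the endomorphism $s\mapsto n^2s$ of $A$, and let $j:\Spec A\to E$ be the above morphism composed with $\sigma$. The values of $j^*\gamma$ at $s=0$ and $s=1$ are $\beta(x)$ and $\beta(x')$.

The ring $\bar A=A\otimes_{k_v}\bar k_v$ is a union of principal ideal domains $k'\langle s\rangle$, so $H^1(\bar A)=\bar A^*/(\bar A^*)^n$. A unit of $k'\langle s\rangle$ is a constant times $1+u(s)$, where $u(0)=0$ and $u$ has Gauss norm less than $1$. Then $u(n^2s)$ has Gauss norm less than $|n|_v^2$, so $1+u(n^2s)$ is an $n^{th}$ power. Thus $\sigma$ kills $H^1(\bar A)$, and $j^*:H^1(E_{\bar k_v})\to H^1(\bar A)$ is zero. We also have $H^2(E_{\bar k_v})=0$ because $E$ is an affine curve. The Hochschild--Serre spectral sequence now shows that $j^*\gamma$ lies in the image of $H^2(k_v)$. Its values at $0$ and $1$ therefore agree.
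\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}(i)]
Let $O'$ be obtained by inverting the primes of $\Omega$. Remove from $\cZ_{O'}$ a closed subset of codimension at least three in $\A^N_{O'}$, so as to leave a regular scheme $\cZ^\circ$ of pure codimension two. By (a) and (c), $H^3(\A^N_{O'})=0$. So by (d) there is an injective residue map
\begin{equation}\label{eq:residue}
H^3(\cV_{O'})\hookrightarrow H^4_{\cZ}(\A^N_{O'})=H^0(\cZ^\circ,\Z/n(-1)).
\end{equation}
Residues commute with base change to $\C$, and there the residue along $Z_i$ is, up to sign and Tate twist, the value on $\Sigma_i$. By the definition of $\Omega$, every connected component of $\cZ^\circ$ meets the generic fiber. Hence if all $\alpha(\Sigma_i)$ vanish, then $\alpha$ restricts to zero on $\cV_{O'}$. It is then the image of a sum of classes $\beta_v$ supported on the fibers over the $v\in\Omega$. By (a) we have $\alpha(x)=\sum_{v\in\Omega}\beta_v(x)$, and Lemma \ref{lem:local} finishes the proof.
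\end{proof}

\section{Analysis of $\alpha$ along a line}\label{s:line}

In this section and the next we assume the hypotheses of Theorem \ref{thm:general}(ii). Say $\alpha(\Sigma_1)\ne0$, and let $\ell$ be a prime dividing the order of this element. By subdividing the residue class we may suppose $\fm=qO$ for a positive integer $q$ divisible by $n$.

We choose three non-zero polynomials in $O[y]$. The first, $P$, vanishes on $\cZ$ and depends only on $\cV$. We put $C=d\deg P+1$. The second, $R$, is irreducible over $k$ and vanishes on the hypersurface $\pi(Z_1)$. The third, $Q$, is divisible by $q$, is prime to $R$ in $k[y]$, and has the following property. Let $T\subset\A^{N-1}_O$ be the open set where $Q$ is invertible. Then the divisor $D\subset T$ defined by $R$ is connected and smooth over $O$, and $\pi$ maps $\cZ\cap\pi^{-1}(T)$ isomorphically onto $D$. Such a $Q$ exists because, by general position, $Z\to\{R=0\}$ is an isomorphism over the generic point of this hypersurface.

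Suppose $y\in O^{N-1}$ and $P(y)R(y)\ne0$. Let $U_y\subset\A^1_O$ be the pullback of $\cV$ by $t\mapsto(y,t)$, and let $\Omega_y$ be the set of primes dividing $qP(y)$. Away from $\Omega_y$, the scheme $U_y$ is the whole affine line, whose $H^3$ vanishes by (a) and (c). So $\alpha|_{U_y}$ is the image of a sum of classes $\beta_v$ supported on the fibers over the $v\in\Omega_y$, and
\begin{equation}\label{eq:line}
\alpha(y,t)=\sum_{v\in\Omega_y}\beta_v(t)\quad\text{for all }t\in U_y(O).
\end{equation}

\begin{lemma}\label{lem:tame}
Suppose $v\nmid Q(y)$ and $\ell\nmid\ord_vR(y)$. Then $v\in\Omega_y$, and $U_y$ omits exactly one point $z_v$ of the fiber over $v$. This point is $k(v)$-rational. There is a non-trivial homomorphism $\psi:k(v)^*\to\Z/n$ such that $\beta_v(t)-\psi(t-z_v)$ is constant on $U_y(O_v)$.
\end{lemma}

\begin{proof}
The reduction of $y$ at $v$ is a point of $D$, and this gives the first assertions. Let $A$ be the henselization of $T$ at this point, so that $y$ defines a homomorphism $A\to O_v$. Over $A$, the scheme $\cZ$ is given by $R=t-z=0$ for some $z\in A$. After translating $t$ we may assume $z=0$. The pullback $U$ of $\cV$ to $A$ is then the union of $U_1=\A^1_{A[1/R]}$ and $U_2=\mathbb{G}_{m,A}$.

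The rings $A$ and $A/R$ are regular and henselian with finite residue field. So (c) and (d) give $H^3(U_1)=H^3(U_2)=0$. Also
$$H^2(U_1\cap U_2)=H^2(A[1/R])\oplus\bigl(H^1(A[1/R],\Z/n)\cup(t)\bigr),$$
and the first summand extends to $U_1$. By the Mayer--Vietoris sequence,
$$\alpha|_U=\partial(\chi\cup(t))\quad\text{for some }\chi\in H^1(A[1/R],\Z/n).$$
We may change $\chi$ by an element of $H^1(A,\Z/n)$, since the resulting change in $\chi\cup(t)$ extends to $U_2$. By (d), the quotient of $H^1(A[1/R],\Z/n)$ by this subgroup is $H^0(A/R,\Z/n(-1))$, which has order $n'=\gcd(n,\mathrm{N}v-1)$. As $A$ contains $\mu_{n'}$, we can therefore take $\chi$ to be the Kummer character of $R^{1/n'}$ followed by a homomorphism $\phi:\mu_{n'}\to\Z/n$.

The residue of $\alpha$ is a section of $\Z/n(-1)$ over the connected scheme $D$. At every point its order is that of $\alpha(\Sigma_1)$. Hence $\ell$ divides the order of $\alpha|_U$, and so also the order of $\phi$. Since $\ell\nmid\ord_vR(y)$, the pullback $\chi_y\in H^1(k_v,\Z/n)$ of $\chi$ is ramified.

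Now pull back to $U_{y,O_v}=\A^1_{k_v}\cup\mathbb{G}_{m,O_v}$. By (e), the restriction of $\alpha$ to this scheme is the image of a class $\beta'\in H^3_v(U_{y,O_v})$ with
$$\beta'(t)=\pm\inv_v(\chi_y\cup(t))\quad\text{for }t\in O_v^*.$$
By local class field theory this is a non-trivial character of $O_v^*$. It factors through $k(v)^*$ because $v\nmid n$. Finally, $\beta_v$ and $\beta'$ have the same image in $H^3(U_{y,O_v})$. Their difference therefore comes from $H^2(\A^1_{k_v})=H^2(k_v)$ and has constant value.
\end{proof}

Call $y$ \emph{exceptional} if $P(y)R(y)=0$, or if $\ell$ divides $\ord_vR(y)$ for all $v\nmid Q(y)$.

\begin{corollary}\label{cor:line}
If $y$ is not exceptional, all $|y_i|\le H$ and $L\ge H^C$, then for every $t_0\in O$,
$$\sum_{\substack{t\in U_y(O),\ |t|\le L\\ t\equiv t_0\bmod q}}\zeta^{\alpha(y,t)}\ll L^d/H.$$
\end{corollary}

\begin{proof}
For $v\in\Omega_y$ and $t\in O_v$, let $\Phi_v(t)=\zeta^{\beta_v(t)}$ if $t\in U_y(O_v)$ and $t\equiv t_0$ mod $qO_v$. Otherwise let $\Phi_v(t)=0$. By (\ref{eq:line}), we are summing $\Phi=\prod_v\Phi_v$ over all $t\in O$ with $|t|\le L$. By Lemma \ref{lem:local}, $\Phi$ is periodic modulo the integer $|\mathrm{Norm}_{k/\Q}(n^2qP(y))|$, which is $O(H^{C-1})$. By the Chinese remainder theorem, its mean is the product of the means of the $\Phi_v$. One of these is zero by Lemma \ref{lem:tame}, since the prime in that lemma does not divide $q$. So the sum is $O(H^{C-1}L^{d-1})$.
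\end{proof}

\section{Proof of Theorem \ref{thm:general}(ii)}

In view of Corollary \ref{cor:line}, it suffices to prove the following bound.

\begin{lemma}\label{lem:sieve}
The number of exceptional $y$ with all $|y_i|\le H$ is $O(H^{d(N-1)-1/4})$.
\end{lemma}

\begin{proof}
We may suppose that $y_1$ occurs in $R$. Write $y=(y_1,y')$. The polynomials $R$ and $Q\,\partial R/\partial y_1$ are coprime in $k(y')[y_1]$. So the ideal they generate in $O[y]$ contains a non-zero $J\in O[y']$, which we take to be divisible by the leading coefficient of $R$ in $y_1$. There are $O(H^{d(N-2)})$ points with $J(y')P(y)R(y)=0$, and we discard them.

Fix $y'$ and put $r(u)=R(u,y')$. A prime dividing both $r(u)$ and $Q(u,y')$ divides $J(y')$. So if $(u,y')$ is exceptional, $\ell$ divides $\ord_vr(u)$ for all $v\nmid J(y')$. Thus $r(u)$ lies in one of $O(\ell^\omega)$ cosets of $(k^*)^\ell$, where $\omega$ is the number of primes dividing $J(y')$. We have $\ell^\omega\ll_\delta H^\delta$ for every $\delta>0$. It is therefore enough to show that when $|u_0|\le H$ and $r(u_0)\neq0$, the number $\nu$ of $u\in O$ with $|u|\le H$ and $r(u)\in r(u_0)(k^*)^\ell$ is $O(H^{d-1/3}\log H)$.

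Let $\Pi$ be the set of rational primes $p$ with $H^{1/3}<p\le2H^{1/3}$ which split completely in $k(\mu_\ell)$ and are prime to $J(y')r(u_0)$. Then $\#\Pi\gg H^{1/3}/\log H$ for large $H$. For each $p\in\Pi$ choose a prime $w$ of $O$ over $p$ and a character $\chi_p$ of $k(w)^*$ of order $\ell$, extended by zero. If $u$ is counted by $\nu$, then $\chi_p(r(u))=\chi_p(r(u_0))$ except at the $O(1)$ primes $w$ dividing $r(u)$. Hence
$$\nu\,(\#\Pi)^2\ll\sum_{|u|\le H}\Bigl|\sum_{p\in\Pi}\chi_p(r(u))\overline{\chi_p(r(u_0))}\Bigr|^2
\ll H^d\,\#\Pi+\sum_{p\ne p'}\Bigl|\sum_{|u|\le H}\chi_p(r(u))\overline{\chi_{p'}(r(u))}\Bigr|.$$
Since $w\nmid J(y')$, the polynomial $r$ is non-constant and separable modulo $w$. By Weil's bound, $\chi_p\circ r$ has mean $O(p^{-1/2})$. The last summand thus has period $pp'$ and mean $O(H^{-1/3})$, so its sum over $u$ is $O(H^{d-1/3}+pp'H^{d-1})=O(H^{d-1/3})$. This gives the required bound on $\nu$.
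\end{proof}

\section{Proof of Theorem \ref{thm:main} and of Corollary \ref{cor:congruence}}

Suppose $\lambda:\cY\to\cV$ is finite and flat, with $Y$ smooth. The functor $\lambda_*$ is exact, so the norm $\lambda_*\Gm\to\Gm$ induces a map $\mathrm{Norm}:H^3(\cY)\to H^3(\cV)$.

\begin{lemma}\label{lem:norm}
Let $\gamma\in H^3(\cY)$ and $\alpha=\mathrm{Norm}(\gamma)$. Then $\alpha(x)$ is the sum, over the factors $F$ of $F_x$, of the invariants of the pullbacks of $\gamma$ to $\Spec O_F$. The value $\alpha(\Sigma_i)$ is the value of $\gamma$ on $\lambda^{-1}(\Sigma_i)$.
\end{lemma}

\begin{proof}
Norms commute with base change. The fiber $\cY_x$ is the spectrum of an order in $F_x$, and the norm from this order is the restriction of the norm from the maximal order. The norm $H^3(O_F)\to H^3(O)$ preserves invariants by (a), because corestriction preserves the invariants of local Brauer classes. This proves the first statement.

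Over $\C$, the map $\lambda_*\mu_n\to\mu_n$ given by the norm agrees with the trace map of Poincar\'e duality, since the two agree off the branch divisor. So $\mathrm{Norm}$ is the Gysin map of $Y(\C)\to V(\C)$. This is adjoint to taking transverse preimages of cycles.
\end{proof}

\begin{lemma}\label{lem:density}
In Theorem \ref{thm:main}(ii), $\#\mathcal{X}\gg\#B(H,L)$.
\end{lemma}

\begin{proof}
Let $P$ and $C$ be as in \S\ref{s:line}. Fix a large number $z$, and a positive integer $q\in\fm$ divisible by all primes up to $z$. Consider the $x=(y,t)\in B(H,L)$ with $x\equiv x_0$ mod $q$. They reduce into $\cV$ at every $v\mid q$. Those on the branch divisor or with $P(y)=0$ form a proportion $o(1)$. If $x$ reduces into $\cZ$ at some $v\nmid q$, then $v\mid P(y)$. Moreover, for given $y$, the coordinate $t$ then lies in one of $O(1)$ classes modulo $v$, because $\pi$ is finite on $\cZ$ away from finitely many primes.

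For large $H$, the proportion of $x$ lost at a prime with $\mathrm{N}v\le H^{1/2}$ is therefore $O(\mathrm{N}v^{-2})$, with a constant independent of $z$. Each non-zero $P(y)$ has $O(1)$ prime factors of larger norm, and these have norm $O(L/H)$. Together they remove a proportion $O(H^{-1/2})$. The total loss is $O(1/z)+o(1)$, which is less than $1/2$ for suitable $z$.
\end{proof}

Given a family and a class $c\in H^3(G,\Z/n)$, the torsor $\cW$ gives a class in $H^3(\cY,\Z/n)$. Let $\gamma_c\in H^3(\cY)$ be its image under $1\mapsto\zeta$, and put $\alpha_c=\mathrm{Norm}(\gamma_c)$. By Lemma \ref{lem:norm},
\begin{equation}\label{eq:alphac}
\alpha_c(x)=\langle c,\tau(x)\rangle\quad\text{and}\quad\alpha_c(\Sigma_i)=\langle c,[M_i]\rangle.
\end{equation}
Let $\Gamma^\perp\subset H^3(G,\Z/n)$ be the annihilator of $\Gamma$. Applying Theorem \ref{thm:general}(i) to $\alpha_c$ for all $c\in\Gamma^\perp$ proves Theorem \ref{thm:main}(i). For $\tau\in\tau(x_0)+\Gamma$ we have
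$$\#\{x\in\mathcal{X}:\tau(x)=\tau\}=\frac1{\#H^3(G,\Z/n)}\sum_c\sum_{x\in\mathcal{X}}\zeta^{\alpha_c(x)-\langle c,\tau\rangle}.$$
For $c\in\Gamma^\perp$ the inner sum is $\#\mathcal{X}$. For other $c$ it is $O(H^{-1/4}\#B(H,L))$ by Theorem \ref{thm:general}(ii), the points on the branch divisor being absorbed in this error. Since $\Gamma^\perp$ has index $\#\Gamma$, Lemma \ref{lem:density} completes the proof of Theorem \ref{thm:main}.

For Corollary \ref{cor:congruence} we may put the coordinates in general position. If $c\in\Gamma^\perp$, the invariant is periodic by part (i). If $c\notin\Gamma^\perp$, part (ii) shows that it is non-constant on every residue class meeting $\cV(O)$.

\section{Power residue symbols and the proofs of Theorem \ref{thm:cone} and Corollary \ref{cor:seifert}}\label{s:symbols}

Let $\mathcal{K}\subset\Spec O[a,b]$ be the union of the open sets $U_1$ and $U_2$ on which $a$ and $nb$, respectively, are invertible. Using $\zeta$, we regard the cup product $(a)\cup(b)$ as an element of $H^2(U_1\cap U_2)$. Let $\kappa\in H^3(\mathcal{K})$ be its Mayer--Vietoris boundary.

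Suppose $F/k$ is finite and $(a,b)\in\mathcal{K}(O_F)$ with $b\ne0$. By (a) and (e), $\kappa(a,b)$ is, up to a universal sign, the sum of the indices of the Hilbert symbols $(a,b)_v$ over the $v\mid a$. At such $v$ both $b$ and $n$ are units. So after replacing $\kappa$ by $-\kappa$ if necessary, the formula for the tame symbol gives
\begin{equation}\label{eq:kappa}
\kappa(a,b)=\ind\left(\frac ba\right)_n.
\end{equation}
If $b=0$, then $a$ is a unit and both sides vanish. Over $\C$, the class $(a)\cup(b)$ takes the value $\pm1$ on the torus $|a|=|b|=1$, because $\zeta=e^{2\pi i/n}$. The Mayer--Vietoris sequence for $\C^2-\{0\}$ then shows that $\kappa$ has value $\pm1$ on the unit sphere. We let $\epsilon$ be this sign.

To prove Theorem \ref{thm:cone} we rescale so that $(a_0,b_0)=(1,1)$. Let $K_0/F_0$ be the specialization at this point.

\begin{lemma}\label{lem:spread}
There is a positive multiple $q_1$ of $n$ such that, after the substitution $a=1+q_1u$, $b=1+q_1w$, the morphisms $W\to Y\to\A^2_k-\{0\}$ extend to a family over $\cV=\Spec O[u,w]-\{a=b=0\}$. No point of $\cV(O)$ lies on the branch divisor.
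\end{lemma}

\begin{proof}
For some positive multiple $q_0$ of $n$, the data extend over $O[1/q_0]$ to a smooth finite flat cover of the punctured plane and a $G$-torsor on it. We will take $q_1$ to be a large power of $q_0$. Let $\cY'$ and $\cW'$ be the normalizations of $\Spec O[u,w]$ in $Y$ and $W$. Over $\cV_{O[1/q_0]}$ they agree with the extensions just chosen. It remains to check that $\cY'$ is flat over $\cV$ and that $\cW'\to\cY'$ is a torsor along the fiber over each $v\mid q_0$.

The ring of convergent power series over $k_v$ at $(1,1)$ is henselian, and our covers are \'etale at this point. So they become constant over this ring, compatibly with the action of $G$. The ring is the union, as $q_1$ grows, of the algebras $k_v\langle u,w\rangle$. Hence for large $q_1$ the pullbacks of $\cY'$ and $\cW'$ to $k_v\langle u,w\rangle$ are the base changes of $F_0$ and $K_0$. This proves the last assertion of the lemma.

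The homomorphism $O[u,w]\to O_v\langle u,w\rangle$ is regular, being a completion of an excellent ring. Normalization therefore commutes with this base change. So over $O_v\langle u,w\rangle$, the schemes $\cY'$ and $\cW'$ are the base changes of $\Spec O_{F_0}$ and $\Spec O_{K_0}$. The first is flat, and the second is a torsor over the first because $K_0/F_0$ is unramified. By flat descent the same properties hold at all points of the fiber over $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
Since $n\mid q_1$, the functions $a$ and $b$ map $\cV$ to $\mathcal{K}$. There is just one sphere $\Sigma_1$, and by (\ref{eq:alphac}) the class $\alpha_c-\epsilon\langle c,[M]\rangle\kappa\in H^3(\cV)$ vanishes on it. By Theorem \ref{thm:general}(i), its value at any $(u,w)\equiv(0,0)$ mod $\fm_0$ equals its value at $(0,0)$, which is $\langle c,\tau(1,1)\rangle$. This holds for all $c$. So (\ref{eq:alphac}) and (\ref{eq:kappa}) give (\ref{eq:cone}) when $q$ is any positive integer in $q_1\fm_0$.
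\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:seifert}]
By \cite{Pi}, $M$ is the link at the vertex of the normal surface $\Spec\bigoplus_{j\ge0}H^0(E,\lfloor jD\rfloor)$. Here $E$ is a smooth projective curve and $D$ is a $\Q$-divisor of positive degree. Only the genus of $E$ and the coefficients of $D$ are prescribed, so we may choose both over $\overline{\Q}$. Let $Y$ be the complement of the vertex. A homogeneous system of parameters gives a finite flat map $Y\to\A^2-\{0\}$ with link $M$. Since $Y(\C)\cong M\times\mathbb{R}$, the $G$-cover of $M$ defines a torsor $W\to Y$, and this descends to $\overline{\Q}$. Choose $(a_0,b_0)$ off the axes and the branch divisor. Take $k$ so large that all of these objects, and all points of $W$ over $(a_0,b_0)$, are defined over $k$. The specialization at $(a_0,b_0)$ is then split, so $\tau(a_0,b_0)=0$.

For the Poincar\'e sphere take $W=\A^2-\{0\}$, with the binary icosahedral group $G\subset\mathrm{SL}_2(\Q(\mu_5))$. Klein's invariants have degrees $12$, $20$ and $30$, and they identify $Y=W/G$ with the surface $z^2=1728a^5-b^3$ minus the origin. The map $W\to\A^2-\{0\}$ is Galois with group $G\cdot\mu_4$ over $k=\Q(\mu_{120})$. So its fiber over the image $(a_0,b_0)$ of a general point of $W(k)$ is split. Since $G$ acts freely on $S^3$, we have $H_2(G,\Z)=0$, and $S^3/G$ generates $H_3(G,\Z)=\Z/120$.
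\end{proof}

\section{Proof of Theorem \ref{thm:alternating}}\label{s:alternating}

The complement of $\cV_m$ has codimension two in every fiber. Let $\cW$ be the preimage of $\cV_m$ in the space of ordered roots. The stabilizer in $S_m$ of a geometric point of $\cW$ is trivial or generated by a transposition. So $A_m$ acts freely, and $\cY=\cW/A_m$ is smooth over $O$. It is finite over $\cV_m$, and hence flat. This defines the family. The set $\cV_m(O)$ contains $g=\xi^m-\xi-1$. Indeed, $\xi g'-mg=(m-1)\xi+m$, so modulo any prime $\gcd(g,g')$ has degree at most one.

The discriminant of $g$ is a constant times a monic polynomial in $x_m$, so $\pi$ is finite on $Z$. If $g-s$ lies in $Z$, then $s$ occurs at least twice among the $m-1$ critical values of $g$. By the Riemann existence theorem, a monic polynomial is determined by its critical values up to translation of $\xi$ and finitely many choices. Hence the $g$ having two distinct repeated critical values form a set of codimension at least two. This shows that the coordinates are in general position.

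The components of $Z_\C$ are the closures $Z_1$ and $Z_2$ of the loci of polynomials with one triple root and with two double roots, the second occurring only if $m\ge4$. After translating $\xi$, a slice transverse to $Z_1$ is
\begin{equation}\label{eq:slice}
g=(\xi^3+u\xi+w)\,h(\xi),
\end{equation}
where $h$ is fixed, separable and non-zero at $0$. Its preimage in the space of ordered roots is a union of planes. These are permuted transitively by $A_m$, with stabilizer $\langle(123)\rangle$. So $M_1=S^3/\langle(123)\rangle$, and $[M_1]$ is the image of a generator of $H_3(\langle(123)\rangle,\Z)=\Z/3$. In the same way, $[M_2]$ is the image of the generator of $H_3(\langle(12)(34)\rangle,\Z)=\Z/2$.

Let $c_2\in H^4(A_m,\Z)=\Hom(H_3(A_m,\Z),\Q/\Z)$ be the second Chern class of the permutation representation. This representation is defined over $\Q$, so $24c_2=0$ by \cite{EM}. On the two cyclic subgroups above, the total Chern class is $(1+e)(1-e)$ and $(1+e)^2$, respectively, where $e$ generates $H^2$. Thus $c_2$ defines a homomorphism $H_3(A_m,\Z)\to\Z/24$ sending the classes of $M_1$ and $M_2$ to elements of orders $3$ and $2$. Since $H_3(A_m,\Z)/n$ injects into $H_3(A_m,\Z/n)$, this gives the orders of $\Gamma$ stated in (i). When $n=3$, choose $c$ with $\langle c,[M_1]\rangle=1$. Theorem \ref{thm:general}(ii) for $\pm\alpha_c$ and $\fm=O$, together with Lemma \ref{lem:density}, gives the density $1/3$.

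For (ii), let $\cV\subset\cV_m$ be the complement of the closed set $3=\mathrm{disc}\,g=0$. This is a parameter space for which $\Omega$ is the set of primes over $3$, so $\fm_0$ divides $27$. Let $\mathcal{R}$ be the scheme of pairs $(g,\theta)$ with $g\in\cV$ and $g(\theta)=0$. It is smooth over $O$, and finite and flat over $\cV$. As $g$ has no triple root, and no double root in characteristic $3$, there is a morphism
$$\mathcal{R}\to\mathcal{K},\qquad(g,\theta)\mapsto(g'(\theta),\,g''(\theta)/2).$$
Let $\alpha'\in H^3(\cV)$ be the norm of the pullback of $\kappa$. By Lemma \ref{lem:norm} and (\ref{eq:kappa}), $\alpha'(g)$ is the index of the cubic symbol in (ii).

We compute $\alpha'(\Sigma_i)$ by Lemma \ref{lem:norm}. The map to $\C^2-\{0\}$ extends over the whole preimage of the ball bounded by $\Sigma_2$, so $\alpha'(\Sigma_2)=0$. For the same reason the roots of $h$ in (\ref{eq:slice}) contribute nothing to $\alpha'(\Sigma_1)$. The remaining component over the slice has coordinates $(\theta,u)$, with $w=-\theta^3-u\theta$. On it our map is
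$$(\theta,u)\mapsto\bigl((3\theta^2+u)h(\theta),\ 3\theta h(\theta)+(3\theta^2+u)h'(\theta)\bigr).$$
This is biholomorphic near the origin, since $h(0)\ne0$. Hence $\alpha'(\Sigma_1)=\epsilon$. The class $[M_2]$ vanishes in $H_3(A_m,\Z/3)$. So for every $c$, the class $\alpha_c-\epsilon\langle c,[M_1]\rangle\alpha'$ vanishes on all of the $\Sigma_i$. Part (ii) now follows from Theorem \ref{thm:general}(i).

\end{document}
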